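\documentclass[oneside,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,bm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\upshape(\roman*),itemsep=1pt}

\newcommand{\M}{\mathcal{M}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\Qone}{\mathsf{QRC_1}}
\newcommand{\Qw}{\mathsf{QRC}\omega}
\newcommand{\Qu}{\mathsf{QRC^{u}}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\ud}{\mathrm{d}_\forall}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cut}{{\downarrow}}
\newcommand{\subst}[2]{[#1{\leftarrow}#2]}
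\renewcommand{\vec}[1]{\bm{#1}}

\title{Quantified Reflection Calculus with many modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the strictly positive logic $\Qone$ of de Almeida Borges and Joosten to a logic $\Qw$, which has a modality for $n$-consistency for every $n$ and a modality for full uniform reflection. Reading predicate symbols as parametrized theories, we prove that $\Qw$ is arithmetically sound and complete over every sound, elementarily axiomatized extension of Peano Arithmetic. The known quantified and polymodal axioms together do not suffice: a further axiom, which expresses compactness, is needed.

Reading predicate symbols as formulas gives a strictly stronger logic of the finite modalities. We axiomatize that logic as well. Both logics are complete for finite relational models, and both are NP-complete.
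\end{abstract}

\textbf{Keywords:} Provability logic, strictly positive logics, quantified modal logic, reflection principles, arithmetical completeness.

\section{Introduction}

This paper determines the strictly positive quantified logic of the uniform reflection principles of arithmetic. It joins two lines of work that start from Solovay's theorem \cite{Solovay} that $\mathsf{GL}$ is the propositional provability logic of Peano Arithmetic ($\PA$).

The first line adds modalities. Japaridze \cite{Japaridze} introduced the polymodal logic $\mathsf{GLP}$, in which $\dia{n}$ can be read as consistency with all true $\Pi_n$ sentences. Its strictly positive fragment is the Reflection Calculus $\RC$ \cite{Dashkov,Bek12}. In the absence of negation a formula may denote a theory instead of a sentence. Beklemishev \cite{Bek14} used this to add a modality $\dia{\omega}$ for the full uniform reflection schema, and he proved the resulting calculus $\RC\omega$ arithmetically complete.

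The second line adds quantifiers. The full quantified provability logic of $\PA$ is $\Pi^0_2$-complete by Vardanyan's theorem \cite{Vardanyan}. De Almeida Borges and Joosten \cite{QRC1} therefore introduced a strictly positive calculus $\Qone$ with one modality, and proved it arithmetically sound, relationally complete and decidable. In \cite{Escape} they proved its arithmetical completeness and proposed a polymodal extension as future work. More recently, Nedeljkovi\'c \cite{Ned} and, independently, Perini Brogi and Joosten \cite{PBJ} gave cut-free calculi for $\Qone$, and the former showed that it is NP-complete. We know of no completeness theorem, relational or arithmetical, for a quantified reflection calculus with more than one modality.

We prove such theorems for all the modalities $\dia{\alpha}$ with $\alpha\le\omega$. When formulas denote theories, as in \cite{QRC1}, the valid sequents are exactly those of a calculus $\Qw$ (Theorem~\ref{thm:main}). This calculus is stronger than the union of $\Qone$ and $\RC\omega$. For example, that union does not derive the valid sequent
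\begin{equation}\label{eq:com}
\dia0\big(\dia1 Q\land\forall x\,\dia0 S(x)\big)\vdash\dia0\big(Q\land\forall x\,\dia0 S(x)\big).
\end{equation}
When formulas denote arithmetical formulas, as in Vardanyan's theorem, only the finite modalities make sense, and the valid sequents are those of a calculus $\Qu$ (Theorem~\ref{thm:mainu}). The two readings are known to give the same logic when there is only one modality \cite{Escape}, and also when there are no quantifiers \cite{Dashkov,Bek14}. Here they come apart, since
\begin{equation}\label{eq:uni}
\dia1\top\land\forall x\,\dia0 S(x)\vdash\dia1\forall x\,\dia0 S(x)
\end{equation}
is valid for formulas but not for theories. Both calculi have the finite model property (Theorem~\ref{thm:rel}), are NP-complete (Corollary~\ref{cor:np}), and are conservative over $\Qone$. Our base theories must contain $\PA$, whereas $\mathrm{I}\Sigma_1$ is enough for one modality. We do not treat weaker base theories.

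Several of our tools are borrowed. The counter-models adapt Dashkov's canonical trees \cite{Dashkov,Bek14}. Bounding the number of witnesses by the quantifier depth, and coding a finite domain by residues, come from \cite{QRC1,Escape}. The infinite sequence of Solovay functions is a variant of the one in \cite{Bek14}, which builds on \cite{Japaridze,Ignatiev,Bek11}. These tools alone do not reach $\Qw$, because Kripke models with constant domains validate \eqref{eq:uni}, while those with expanding domains can refute \eqref{eq:com}. Our new device is to give each individual a \emph{rank}, which may drop when we pass to another world. In arithmetic, the rank of a number records which moves of the Solovay functions have a witness below that number.

\section{Quantified Reflection Calculus with many modalities}

We fix a countable signature with infinitely many constants and infinitely many relation symbols of each arity. Terms are variables and constants. Formulas are built from $\top$ and atoms $S(t_1,\dots,t_e)$ by $\land$, $\forall x$ and $\dia\alpha$ for $\alpha\le\omega$. The letters $\alpha,\beta$ range over ordinals up to $\omega$, and $i,j,k,l,m,n$ over natural numbers. A \emph{diamond} is a formula of the form $\dia\alpha\varphi$. We write $\ud(\varphi)$ for the nesting depth of quantifiers in $\varphi$.

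A formula is \emph{$\beta$-low} if it is built by $\land$ and $\forall$ from $\top$ and diamonds $\dia\alpha\psi$ with $\alpha<\beta$, where $\psi$ is arbitrary. Every $\omega$-low formula is $n$-low for all large $n$.

\begin{definition}
The calculus $\Qw$ has the non-modal axioms and rules of $\Qone$:
\begin{enumerate}
\item $\varphi\vdash\top$, \ $\varphi\vdash\varphi$, \ $\varphi\land\psi\vdash\varphi$, \ $\varphi\land\psi\vdash\psi$;
\item from $\varphi\vdash\psi$ and $\varphi\vdash\chi$ infer $\varphi\vdash\psi\land\chi$;
\item from $\varphi\vdash\psi$ and $\psi\vdash\chi$ infer $\varphi\vdash\chi$;
\item from $\varphi\vdash\psi$ infer $\varphi\vdash\forall x\,\psi$, if $x$ is not free in $\varphi$;
\item from $\varphi\subst xt\vdash\psi$ infer $\forall x\,\varphi\vdash\psi$, if $t$ is free for $x$ in $\varphi$;
\item from $\varphi\vdash\psi$ infer $\varphi\subst xt\vdash\psi\subst xt$, if $t$ is free for $x$ in $\varphi,\psi$;
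\item from $\varphi\subst xc\vdash\psi\subst xc$ infer $\varphi\vdash\psi$, if the constant $c$ is not in $\varphi,\psi$.
\end{enumerate}
It also has the modal principles of $\RC\omega$ and the \emph{compactness axiom} (Com):
\begin{center}
\begin{tabular}{ll}
(Nec)& from $\varphi\vdash\psi$ infer $\dia\alpha\varphi\vdash\dia\alpha\psi$;\\
(Tr)& $\dia\alpha\dia\alpha\varphi\vdash\dia\alpha\varphi$;\\
(Mon)& $\dia\beta\varphi\vdash\dia\alpha\varphi$, for $\alpha<\beta$;\\
(J)& $\dia\beta\varphi\land\dia\alpha\psi\vdash\dia\beta(\varphi\land\dia\alpha\psi)$, for $\alpha<\beta$;\\
(Per)& $\dia\omega\varphi\vdash\varphi$;\\
(Com)& $\dia\alpha(\dia\beta\varphi\land\theta)\vdash\dia\alpha(\varphi\land\theta)$, for $\alpha\le\beta$ and $\beta$-low $\theta$.
\end{tabular}
\end{center}
The calculus $\Qu$ is obtained by dropping $\dia\omega$ from the language and adding the \emph{uniformity axiom}
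\begin{center}
(Uni)\quad $\dia n\varphi\land\theta\vdash\dia n(\varphi\land\theta)$, for $n$-low $\theta$.
\end{center}
\end{definition}

In $\Qu$ both (J) and (Com) follow from (Uni) and the other principles. For a set $\Gamma$, we write $\Gamma\vdash\chi$ if a finite conjunction of members of $\Gamma$ derives $\chi$.

\begin{lemma}\label{lem:basic}
The following hold in both calculi.
\begin{enumerate}
\item $\forall x\,\varphi\vdash\varphi\subst xt$, if $t$ is free for $x$ in $\varphi$.
\item If $\varphi\vdash\psi\subst xc$, where $c$ is not in $\varphi,\psi$ and $x$ is not free in $\varphi$, then $\varphi\vdash\forall x\,\psi$.
\item If $\theta$ is $n$-low, then $\dia n\theta\vdash\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows from Rule (v), and the second from Rules (vii) and (iv). The third is an induction on $\theta$. Use (Mon) and (Tr) for diamonds, and (Nec) for conjunctions. For a quantifier, $\dia n\forall x\,\theta\vdash\dia n\theta\vdash\theta$ and Rule (iv) applies.
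\end{proof}

\section{Arithmetical semantics}

Throughout, $T$ is a theory in the language of arithmetic whose axioms are given by an elementary formula $\tau(u)$ and, provably in $\PA$, include those of $\PA$. It is \emph{sound} if its axioms are true. We identify an extension $V$ of $T$ with a $\Sigma_1$ formula defining its axioms, possibly with parameters. Parameters under a provability predicate or between corners stand for their numerals. Complexity classes are taken up to equivalence in $\PA$.

Let $\Box_V$ be the provability predicate of $V$. The formula $[n]_VA$ says that $\Box_V(\pi\to A)$ for some true $\Pi_n$ sentence $\pi$, where for $n=0$ we only allow $\pi=\top$. Put $\Con_n(V):=\neg[n]_V\bot$. This is equivalent to uniform $\Pi_{n+1}$ reflection for $V$.

A family of statements is \emph{uniformly provable} if $\PA$ proves that each of its members is provable in $\PA$. Such statements can be used under a provability predicate even when their indices are variables. As in \cite{Bek14}, we establish uniform provability by an argument that is schematic in the indices, so that the proofs depend primitive recursively on them. The next lemma lists standard facts; see \cite{Bek05} and \cite[Section~3]{Bek14}.

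\begin{lemma}\label{lem:arith}
The formula $\Con_n(V)$ is $\Pi_{n+1}$, and the following are uniformly provable.
\begin{enumerate}
\item $[n]_V$ is closed under logical consequence. If $m\le n$ and $V$ proves the axioms of $V'$, then $[m]_{V'}A$ implies $[n]_VA$.
\item $A(\vec z)\to[n]_VA(\vec z)$ for $A\in\Sigma_{n+1}$. Hence adding a true $\Sigma_{n+1}$ sentence preserves $n$-consistency.
\item Every $\Pi_{n+1}$ theorem of $V$ is a theorem of $T+\Con_n(V)$.
\end{enumerate}
\end{lemma}

We associate a separate arithmetical variable $z_t$ with each modal variable or constant $t$.

\begin{definition}
A \emph{realization} $*$ assigns a $\Sigma_1$ formula $S^*(z_1,\dots,z_e,u)$ to each $e$-ary relation symbol $S$. It extends to all formulas as follows:
\begin{align*}
\top^*&:=\tau(u), & S(t_1,\dots,t_e)^*&:=\tau(u)\lor S^*(z_{t_1},\dots,z_{t_e},u),\\
(\varphi\land\psi)^*&:=\varphi^*\lor\psi^*, & (\dia n\varphi)^*&:=\tau(u)\lor u=\ulcorner\Con_n(\varphi^*)\urcorner,\\
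(\forall x\,\varphi)^*&:=\exists z_x\,\varphi^*, & (\dia\omega\varphi)^*&:=\tau(u)\lor\exists n\ u=\ulcorner\Con_n(\varphi^*)\urcorner.
\end{align*}
A sequent $\varphi\vdash\psi$ is \emph{valid for theories} over $T$ if, for every $*$,
\[
T\vdash\forall\vec z\,\forall A\,\big(\Box_{\psi^*(\vec z)}A\to\Box_{\varphi^*(\vec z)}A\big).
\]

A \emph{formula realization} $\circ$ assigns an arithmetical formula $S^\circ(z_1,\dots,z_e)$ to each $S$. It commutes with $\top$, $\land$ and $\forall$, and $(\dia n\varphi)^\circ:=\Con_n(T+\varphi^\circ)$. A sequent $\varphi\vdash\psi$ without $\dia\omega$ is \emph{valid for formulas} over $T$ if $T\vdash\forall\vec z\,(\varphi^\circ\to\psi^\circ)$ for every $\circ$.
\end{definition}

For the modality $\dia0$, the first notion is the interpretation of \cite{QRC1}. Under it, $\forall x\,\dia0S(x)$ denotes an infinite set of consistency statements. Axiom (J) moves any finite number of them under $\dia1$, but not all at once. Under an outer diamond finitely many are enough, because a proof of a contradiction is finite. This is the content of (Com).

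\begin{theorem}[Arithmetical soundness]\label{thm:asound}
Every sequent derivable in $\Qw$ is valid for theories over $T$. Every sequent derivable in $\Qu$ is valid for formulas over $T$.
\end{theorem}
\begin{proof}
We show by induction on derivations in $\Qw$ that $\PA$ proves: for all $\vec z$, each axiom of $\psi^*$ is a theorem of $\varphi^*$. By collection this suffices.

For (Nec), the induction hypothesis and Lemma~\ref{lem:arith}(i) make $\Con_n(\varphi^*)\to\Con_n(\psi^*)$ uniformly provable. The same observation shows, by induction on $\varphi$, that $(\varphi\subst xt)^*$ and $\varphi^*\subst{z_x}{z_t}$ provably have the same theorems. Rules (i)--(vii) then express properties of unions and of substitution for parameters. Axiom (Mon) follows from Lemma~\ref{lem:arith}(i). Axiom (Per) follows from Lemma~\ref{lem:arith}(iii), as every sentence is $\Pi_{n+1}$ for some $n$. For (J), Lemma~\ref{lem:arith}(ii) gives
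\[
\Con_n(\varphi^*)\land\Con_\alpha(\psi^*)\to\Con_n(\varphi^*+\Con_\alpha(\psi^*))
\]
uniformly for $n>\alpha$. When $\beta=\omega$, the conclusions for smaller $n$ follow by monotonicity.

For (Com), put $V:=(\dia\beta\varphi\land\theta)^*$. It suffices to prove $\Con_k(V)\to\Con_k((\varphi\land\theta)^*)$ uniformly for finite $k\le\alpha$. Let $n:=\beta$ if $\beta$ is finite, and otherwise take $n\ge k$ such that $\theta$ is $n$-low. Then $\Con_n(\varphi^*)$ is an axiom of $V$, and each axiom of $\theta^*$ outside $T$ is $\Pi_n$. Reason in $\PA$, and suppose that $(\varphi\land\theta)^*$ refutes a true $\Pi_k$ sentence $\pi$. Let $B$ be the conjunction of the axioms of $\theta^*$ outside $T$ that occur in the refutation. Then $\varphi^*$ proves the $\Sigma_n$ sentence $\neg(B\land\pi)$, and by Lemma~\ref{lem:arith}(iii) so does $V$. Since $V$ proves $B$, it refutes $\pi$, and so $\neg\Con_k(V)$. The case $\alpha=\beta$, $\theta=\top$ also covers (Tr).

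For $\Qu$, the non-modal rules are predicate logic. The principles (Nec), (Mon) and (Tr) follow from Lemma~\ref{lem:arith}(i) and (iii). If $\theta$ is $n$-low then $\theta^\circ$ is $\Pi_n$, so (Uni) follows from Lemma~\ref{lem:arith}(ii).
\end{proof}

\section{Relational semantics}

Let $D$ be a non-empty set. An \emph{individual} is a pair $(d,s)\in D\times\mathbb N$, with \emph{color} $d$ and \emph{rank} $s$. Put $M_s:=D\times\{0,\dots,s\}$. To \emph{lower} an individual is to replace it by one of the same color and no greater rank. We write $(d,s)\cut r:=(d,\min(s,r))$. Individuals may occur in formulas as names for themselves, and $\chi\cut r$ is the result of applying $\cut r$ to all the names in $\chi$.

\begin{definition}
A \emph{ranked model} consists of a non-empty set $D$, a non-empty set $W$ of worlds, relations $R_\alpha\subseteq W^2$ and functions $r_\alpha:W\to\mathbb N$ for $\alpha\le\omega$, and sets $S^w$ of tuples of individuals for all relation symbols $S$ and worlds $w$. Each $S^w$ must be closed under lowering coordinates. Write $R_\alpha(w):=\{v\mid wR_\alpha v\}$. The model is \emph{adequate} if:
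\begin{enumerate}[label=(A\arabic*)]
\item each $R_\alpha$ is transitive, and $\alpha<\beta$ implies $R_\beta\subseteq R_\alpha$ and $r_\alpha\le r_\beta$;
\item $wR_\alpha v$ implies $r_\alpha(w)\le r_\alpha(v)$;
\item $wR_\beta v$ and $\alpha<\beta$ imply $R_\alpha(w)=R_\alpha(v)$ and $r_\alpha(w)=r_\alpha(v)$;
\item $wR_\omega v$ implies $S^v\subseteq S^w$.
\end{enumerate}
It is \emph{flat} if every $r_\alpha$ is identically $0$, and \emph{finite} if $W$ and $D$ are finite.
\end{definition}

\begin{definition}
For $w\in W$, $s\in\mathbb N$ and sentences whose constants are names, define:
\begin{itemize}
\item $w,s\Vdash\top$ always, and $w,s\Vdash S(\vec a)$ iff $\vec a\in S^w$;
\item $w,s\Vdash\chi\land\delta$ iff $w,s\Vdash\chi$ and $w,s\Vdash\delta$;
\item $w,s\Vdash\forall x\,\chi$ iff $w,s\Vdash\chi\subst xa$ for all $a\in M_s$;
\item $w,s\Vdash\dia\alpha\chi$ iff $v,r\Vdash\chi\cut r$ for some $v\in R_\alpha(w)$, where $r=r_\alpha(w)$.
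\end{itemize}
A \emph{point} is a pair $(w,s)$ with $s\le r_\omega(w)$. If $g$ assigns individuals to the free variables and constants of $\chi$, then $\chi^g$ is the result of substituting their names. A sequent $\varphi\vdash\psi$ is \emph{valid} in the model if $w,s\Vdash\varphi^g$ implies $w,s\Vdash\psi^g$ for all points $(w,s)$ and all $g$ with values in $M_s$.
\end{definition}

A flat model is in effect a Kripke model with constant domain $M_0$. In a finite adequate model, only finitely many individuals are relevant to validity. Note also that the truth of a diamond does not depend on $s$.

\begin{lemma}\label{lem:transfer}
The following hold in an adequate model.
\begin{enumerate}
\item If $w,s\Vdash\chi$, $s'\le s$, and $\chi'$ arises from $\chi$ by lowering some occurrences of names, then $w,s'\Vdash\chi'$.
\item If $wR_\beta v$ and $\theta$ is $\beta$-low, then $w,s\Vdash\theta$ iff $v,s\Vdash\theta$.
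\item If $wR_\omega v$ and $v,s\Vdash\chi$, then $w,s\Vdash\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each item is an induction on the length of the formula. For (i), use the closure of $S^w$ under lowering and the fact that $\chi'\cut r$ is a lowering of $\chi\cut r$. For (ii), the case of a diamond is (A3). For (iii), atoms are covered by (A4) and finite modalities by (ii). Finally, if $vR_\omega u$ and $u,r_\omega(v)\Vdash\chi\cut r_\omega(v)$, then $wR_\omega u$, and $u,r_\omega(w)\Vdash\chi\cut r_\omega(w)$ by (A2) and (i).
\end{proof}

\begin{theorem}[Relational soundness]\label{thm:rsound}
Sequents derivable in $\Qw$ are valid in all adequate models. Sequents derivable in $\Qu$ are valid in all flat adequate models.
\end{theorem}
\begin{proof}
Rules (i)--(vii) are checked at a fixed point $(w,s)$ as in first-order logic over $M_s$. Rule (vii) is sound because assignments treat constants like variables. If $wR_\alpha v$, then $(v,r_\alpha(w))$ is a point by (A1) and (A2), and $g\cut r_\alpha(w)$ is an assignment for it. This gives (Nec). Axiom (Mon) follows from (A1) and Lemma~\ref{lem:transfer}(i). Axiom (J) follows from Lemma~\ref{lem:transfer}(i) and (ii), since the truth of a diamond does not depend on $s$.

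For (Per), let $w,s\Vdash\dia\omega\varphi^g$ with $s\le r:=r_\omega(w)$. Then $g\cut r=g$, so $v,r\Vdash\varphi^g$ for some $v\in R_\omega(w)$. Lemma~\ref{lem:transfer}(i) and (iii) give $w,s\Vdash\varphi^g$.

For (Com), put $r:=r_\alpha(w)$ and $h:=g\cut r$. Suppose that $wR_\alpha v$ and $v,r\Vdash\dia\beta\varphi^h\land\theta^h$. As $r\le r_\alpha(v)\le r_\beta(v)$, there is $u\in R_\beta(v)$ with $u,r_\beta(v)\Vdash\varphi^h$. By Lemma~\ref{lem:transfer}(i) and (ii) we have $u,r\Vdash\varphi^h\land\theta^h$, and $wR_\alpha u$ by (A1). This also covers (Tr). In a flat model every point has $s=0$, so (Uni) follows from Lemma~\ref{lem:transfer}(ii).
\end{proof}

\begin{corollary}\label{cor:sep}
Sequent \eqref{eq:uni} is derivable in $\Qu$ but not in $\Qw$. Both calculi are conservative over $\Qone$, with $\Diamond$ read as $\dia0$.
\end{corollary}
\begin{proof}
The sequent follows from (Uni). To refute it, take $W=\{w,v\}$, $D=\{d\}$, $R_1=\{(w,v)\}$ and $R_0=\{(w,v),(v,v)\}$. Let the other relations be empty, let every $r_\alpha$ be identically $1$, and let $S^w=S^v=\{(d,0)\}$. This model is adequate, and \eqref{eq:uni} fails at $(w,0)$.

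By \cite{Escape}, a sequent that is underivable in $\Qone$ fails in a transitive Kripke model with constant domain. Such a model is a flat adequate model with $R_\alpha$ empty for $\alpha>0$.
\end{proof}

\begin{remark}
Axiom (Com) cannot be dropped from $\Qw$. Consider the ordinary Kripke model with worlds $w,u,v$, respective domains $\{a\},\{a\},\{a,b\}$, relations $R_1=\{(u,v)\}$ and $R_0=\{(w,u),(w,v),(u,v),(v,v)\}$, and all other relations empty. Let the only true atoms be $Q$ and $S(a)$ at $v$. The relations are transitive, the domains expand, $R_1\subseteq R_0$ and $R_0(u)=R_0(v)$. So every sequent derivable without (Com) holds at each world, under every assignment of elements of its domain to variables and constants. However, \eqref{eq:com} fails at $w$.
\end{remark}

\section{Relational completeness}\label{sec:rel}

Fix a sequent $\varphi\vdash\psi$. Replacing its free variables by fresh constants affects neither derivability nor any of our notions of validity, so we assume that $\varphi$ and $\psi$ are sentences. Let $K$ be a finite non-empty set of constants containing theirs. Put
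\[
q:=|K|+\ud(\varphi)+\ud(\psi),\qquad D:=\{0,\dots,q-1\},
\]
and fix an injection $g_0:K\to M_0$. We unfold $\varphi$ into a tree, instantiating the quantifiers met at depth $l$ by individuals of rank $l$.

\begin{definition}\label{def:tree}
We define a finite tree $W$, in which each node $w$ has a depth $|w|$, a label $\lambda(w)\le\omega$ and a sentence $\varphi_w$. The root $o$ has $|o|=0$, $\lambda(o)=0$ and $\varphi_o=\varphi^{g_0}$. Let $\Cl(w)$ be the least set that contains $\varphi_w$, contains the conjuncts of its conjunctions, and with $\forall x\,\chi$ contains $\chi\subst x{(d,|w|)}$ for all $d\in D$. For each $\dia\alpha\chi\in\Cl(w)$, the node $w$ has a child $v$ with $\lambda(v)=\alpha$ and $\varphi_v=\chi$.

Write $u\preceq w$ if $u$ is on the path from $o$ to $w$, and put $(u,w]:=\{v\mid u\prec v\preceq w\}$. Let $w_\alpha$ be the last node $u\preceq w$ whose label is finite and at most $\alpha$. The model $\M$ on $W$ and $D$ is given by:
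\begin{itemize}
\item $wR_nv$ iff $w_n\prec v$ and all labels in $(w_n,v]$ are at least $n$;
\item $wR_\omega v$ iff $w\prec v$ and all labels in $(w,v]$ are $\omega$;
\item $r_\alpha(w):=|w_\alpha|+1$;
\item $S^w$ consists of the lowerings of those $\vec a$ for which $S(\vec a)\in\Cl(v)$ for some $v\in\{w\}\cup R_\omega(w)$.
\end{itemize}
The flat model $\M^\flat$ is the same, except that every $r_\alpha$ is $0$.
\end{definition}

\begin{lemma}\label{lem:positive}
Both models are adequate. In both, $w,s\Vdash\chi$ whenever $\chi\in\Cl(w)$ and $s\le|w|$. In particular, $o,0\Vdash\varphi^{g_0}$.
\end{lemma}
\begin{proof}
If $wR_\beta v$, then $w_\beta\prec v$ and no label in $(w_\beta,v]$ is below $\beta$. Hence $w_\beta\preceq v_\beta$, and $w_\alpha=v_\alpha$ for $\alpha<\beta$. This gives transitivity, (A2) and (A3). For $\alpha<\beta$ we have $w_\alpha\preceq w_\beta$, and the labels in $(w_\alpha,w_\beta]$ exceed $\alpha$. This gives the rest of (A1). Condition (A4) holds by construction.

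The second claim is an induction on the length of $\chi$. Atoms and conjunctions are immediate. An instance of a quantifier over $M_s$ is a lowering of an instance in $\Cl(w)$, so Lemma~\ref{lem:transfer}(i) applies. For a diamond $\dia\alpha\delta$, the corresponding child $v$ satisfies $wR_\alpha v$ and $r:=r_\alpha(w)\le|v|$. So $v,r\Vdash\delta$ by the induction hypothesis, and hence $v,r\Vdash\delta\cut r$.
\end{proof}

It remains to extract a derivation from the truth of $\psi$ at the root. We treat $\M$ with $\Qw$ and, when $\dia\omega$ does not occur, $\M^\flat$ with $\Qu$ at the same time. It will be enough to test each quantifier of $\psi$ on one individual, of a new color and of the highest available rank.

\begin{definition}
A \emph{state} for a sentence $\chi$ is a triple $(w,s,g)$ in which $(w,s)$ is a point and $g\supseteq g_0$ maps a finite set $X$ of constants to members of $M_s$ of distinct colors. We require that $X$ contain the constants of $\chi$ and that $|X|+\ud(\chi)\le|K|+\ud(\psi)$. The state \emph{accepts}:
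\begin{itemize}
\item $\top$ always, $S(\vec c)$ if $g(\vec c)\in S^w$, and a conjunction if it accepts both conjuncts;
\item $\dia\alpha\delta$ if $(v,r,g\cut r)$ accepts $\delta$ for some $v\in R_\alpha(w)$, where $r=r_\alpha(w)$;
\item $\forall x\,\delta$ if $(w,s,g\cup\{c\mapsto(d,s)\})$ accepts $\delta\subst xc$. Here $c$ is the first constant outside $X$, and $d$ is the least color occurring neither in a value of $g$ nor in any $\varphi_u$ with $u\preceq w$.
\end{itemize}
\end{definition}

The color $d$ exists. Indeed, in that clause $|X|<|K|+\ud(\psi)$, and the sentences along a path use at most $\ud(\varphi)$ colors besides those of $g_0$. By induction on $\chi$, if $w,s\Vdash\chi^g$ then $(w,s,g)$ accepts $\chi$.

We now attach sets of sentences to a state $(w,s,g)$. Let $o=u_0,\dots,u_j=w$ be the path to $w$. Put $\lambda_l:=\lambda(u_l)$ and $X_l:=\{c\in X\mid g(c)\in M_l\}$. Translate names back into constants as follows: $\sigma(d,l)$ is the constant $c\in X_l$ for which $g(c)$ has color $d$, if there is one, and otherwise it is a fixed member of $K$. By Lemma~\ref{lem:basic}(i),
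\begin{equation}\label{eq:cl}
\sigma(\varphi_v)\vdash\sigma(\chi)\qquad\text{for all $v\in W$ and $\chi\in\Cl(v)$.}
\end{equation}
Put $\varphi_l:=\sigma(\varphi_{u_l})$. Then $\varphi_0=\varphi$ and $\varphi_l\vdash\dia{\lambda_{l+1}}\varphi_{l+1}$. The constants of $\varphi_{l+1}$ lie in $X_l$, because the names in $\varphi_{u_{l+1}}$ have rank at most $l$.

Let $\Gamma_0:=\{\varphi\}$. For $l<j$, let $\Gamma_{l+1}$ consist of $\varphi_{l+1}$ and the following consequences of $\Gamma_l$:
\begin{itemize}
\item if $l<s$, the $\lambda_{l+1}$-low sentences that are diamonds with constants in $X_l$;
\item if $l\ge s$, all the $\lambda_{l+1}$-low sentences.
\end{itemize}

\begin{lemma}\label{lem:gamma}
Let $l<j$ and $\Gamma_{l+1}\vdash\xi$.
\begin{enumerate}
\item There is a $\lambda_{l+1}$-low sentence $\theta$ with $\varphi_{l+1}\land\theta\vdash\xi$ and $\Gamma_l\vdash\dia{\lambda_{l+1}}\varphi_{l+1}\land\theta$.
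\item If $l<s$, there is a sentence $\eta$ with constants in $X_l$ such that $\eta\vdash\xi$ and $\Gamma_l\vdash\dia{\lambda_{l+1}}\eta$.
\end{enumerate}
Moreover, for each constant $c\notin X$ and each $l\le j$, the set $\Gamma_l$ is derivable from those of its members that do not contain $c$.
\end{lemma}
\begin{proof}
For (i), let $\theta$ be the conjunction of the members of $\Gamma_{l+1}$ other than $\varphi_{l+1}$ that are used to derive $\xi$. For (ii), take $\eta:=\varphi_{l+1}\land\theta$ and apply (J) to each conjunct of $\theta$.

The last claim is an induction on $l$. A member of $\Gamma_{l+1}$ can contain $c$ only if $l\ge s$ and it is a low consequence of $\Gamma_l$. Write it as $\theta\subst yc$, with $y$ fresh and $c$ not in $\theta$. The induction hypothesis and Lemma~\ref{lem:basic}(ii) give $\Gamma_l\vdash\forall y\,\theta$. This sentence is $\lambda_{l+1}$-low, so it belongs to $\Gamma_{l+1}$, and it derives $\theta\subst yc$.
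\end{proof}

\begin{lemma}[Extraction]\label{lem:extract}
If $(w,s,g)$ accepts $\chi$, then $\Gamma_j\vdash\chi$.
\end{lemma}
\begin{proof}
We use induction on the length of $\chi$, for all states at once. The cases of $\top$ and $\land$ are clear.

Let $\chi=S(\vec c)$. Then $g(\vec c)$ is a lowering of some $\vec a$ with $S(\vec a)\in\Cl(v)$, where $v=w$ or $wR_\omega v$. Thus $\sigma(\vec a)=\vec c$. By \eqref{eq:cl}, together with (Per) if $v\ne w$, we get $\varphi_j\vdash\sigma(\varphi_v)\vdash S(\vec c)$.

Let $\chi=\forall x\,\delta$. Adding $c\mapsto(d,s)$ to $g$ changes no $\varphi_l$, by the choice of $d$, and changes no $X_l$ with $l<s$. So it changes no $\Gamma_l$, and the induction hypothesis gives $\Gamma_j\vdash\delta\subst xc$. Now apply the last claim of Lemma~\ref{lem:gamma} and Lemma~\ref{lem:basic}(ii).

Let $\chi=\dia\alpha\delta$, and let $(v,r,g\cut r)$ accept $\delta$. We mark the objects attached to this second state with primes, so that $\Gamma'_{j'}\vdash\delta$. Put $i:=|w_\alpha|$. The two paths agree up to $u_i$, we have $j'>i$, and $\lambda'_l\ge\alpha$ for $i<l\le j'$. There are three cases.

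\emph{Case 1: the model is $\M$ and $\alpha$ is finite.} Here $r=i+1$, so $X'_l=X_l$ and $\varphi'_l=\varphi_l$ for $l\le i$. Below $r$, the primed sets are formed by the more restrictive clause. Hence $\Gamma'_l\subseteq\Gamma_l$ for $l\le i$, by induction on $l$.

For $l=j',\dots,i+1$ we find sentences $\xi_l$ with $\Gamma'_l\vdash\xi_l$ and $\dia\alpha\xi_l\vdash\dia\alpha\delta$. Start with $\xi_{j'}:=\delta$. Given $\xi_{l+1}$, take $\theta$ from Lemma~\ref{lem:gamma}(i) and put $\xi_l:=\dia{\lambda'_{l+1}}\varphi'_{l+1}\land\theta$. Then (Com) and (Nec) give
\[
\dia\alpha\xi_l\vdash\dia\alpha(\varphi'_{l+1}\land\theta)\vdash\dia\alpha\xi_{l+1}.
\]
Since $i<r$, Lemma~\ref{lem:gamma}(ii) and (Mon) provide $\eta$ with constants in $X_i$ such that $\eta\vdash\xi_{i+1}$ and $\Gamma'_i\vdash\dia\alpha\eta$. So $\Gamma_i\vdash\dia\alpha\eta$. The labels $\lambda_{i+1},\dots,\lambda_j$ exceed $\alpha$, so $\dia\alpha\eta$ belongs in turn to $\Gamma_{i+1},\dots,\Gamma_j$, whichever clause applies. Therefore $\Gamma_j\vdash\dia\alpha\eta\vdash\dia\alpha\delta$.

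\emph{Case 2: the model is $\M$ and $\alpha=\omega$.} As $(w,s)$ is a point, $s\le r=i+1$ and $g\cut r=g$. The primed path extends the unprimed one, and $s\le r$ gives $\Gamma'_l\subseteq\Gamma_l$ for all $l\le j$. We claim that for $i<l\le j'$ and every sentence $\xi$,
\[
\Gamma'_l\vdash\xi\quad\text{implies}\quad\Gamma'_{l-1}\vdash\dia\omega\xi\ \text{ and }\ \Gamma'_l\vdash\dia m\xi\text{ for all }m.
\]
For $l=i+1$, take $\eta$ from Lemma~\ref{lem:gamma}(ii). Then $\Gamma'_i\vdash\dia\omega\eta$, so every $\dia m\eta$ is in $\Gamma'_{i+1}$, and both conclusions follow by (Nec). For the step from $l$ to $l+1$, take $\theta$ from Lemma~\ref{lem:gamma}(i) and choose $n$ such that $\theta$ is $n$-low. The claim for $l$ gives $\Gamma'_l\vdash\dia n\theta$. By (J) and Lemma~\ref{lem:basic}(iii),
\[
\Gamma'_l\vdash\dia\omega(\varphi'_{l+1}\land\dia n\theta)\vdash\dia\omega\xi.
\]
Since $l\ge r$, every $\dia m\xi$ is then in $\Gamma'_{l+1}$. This proves the claim. Applying it from $j'$ down to $j+1$ and using (Tr), we obtain $\Gamma'_j\vdash\dia\omega\delta$, and so $\Gamma_j\vdash\dia\omega\delta$.

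\emph{Case 3: the model is $\M^\flat$.} Here $s=r=0$ and $\Gamma'_i=\Gamma_i$. By Lemma~\ref{lem:gamma}(i) and (Uni), $\Gamma'_{l+1}\vdash\xi$ implies $\Gamma'_l\vdash\dia{\lambda'_{l+1}}\xi$. With (Mon) and (Tr) this yields $\Gamma_i\vdash\dia\alpha\delta$. That sentence belongs in turn to $\Gamma_{i+1},\dots,\Gamma_j$, since the corresponding labels exceed $\alpha$.
\end{proof}

\begin{theorem}[Relational completeness]\label{thm:rel}
The following are equivalent:
\begin{enumerate}
\item $\varphi\vdash\psi$ is derivable in $\Qw$;
\item $\varphi\vdash\psi$ is valid in all finite adequate models;
\item $o,0\Vdash\psi^{g_0}$ in $\M$;
\item $(o,0,g_0)$ accepts $\psi$ in $\M$.
\end{enumerate}
For sequents without $\dia\omega$, the same holds with $\Qu$, flat models and $\M^\flat$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:rsound} leads from (i) to (ii), and Lemma~\ref{lem:positive} from (ii) to (iii). Truth implies acceptance, which gives (iv). Lemma~\ref{lem:extract} leads back to (i), as $\Gamma_0=\{\varphi\}$.
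\end{proof}

The next corollary extends the result of \cite{Ned} for $\Qone$. Its lower bound already holds for one modality, and we include a short argument for convenience.

\begin{corollary}\label{cor:np}
Derivability in $\Qw$ and derivability in $\Qu$ are NP-complete.
\end{corollary}
\begin{proof}
A node $w$, or a member of $\Cl(w)$, is specified by a subformula occurrence in $\varphi$ and a color for each quantifier above it. From such specifications, $R_\alpha$, $r_\alpha$ and the sentences along a path are computed in polynomial time. The definition of acceptance visits each subformula occurrence of $\psi$ once. So Theorem~\ref{thm:rel}(iv) has a certificate that is checked in polynomial time: a node for each diamond of $\psi$, and for each atom a node $v$ with a member of $\Cl(v)$.

For hardness, take propositional clauses $C_1,\dots,C_m$ in variables $\vec x$. Let $\chi$ be the conjunction of the atoms $S_i(x,c_1)$ for $x\in C_i$ and $S_i(c_0,x)$ for $\neg x\in C_i$. Consider $\forall\vec x\,\dia0\chi\vdash\dia0\bigwedge_iS_i(c_0,c_1)$. By Theorem~\ref{thm:rel}(iii), it is derivable iff $\vec x$ can be instantiated so that each clause has a positive variable sent to $g_0(c_0)$ or a negated variable sent to $g_0(c_1)$. This holds iff the clauses are jointly satisfiable.
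\end{proof}

\section{Arithmetical completeness}

We now embed $\M$ in arithmetic, keeping the notation of Section~\ref{sec:rel}. Fix $N\ge1$ greater than all finite modalities in $\varphi$ and $\psi$. Put $\hat n:=n$ for $n<N$ and $\hat n:=\omega$ for $n\ge N$.

Add a node $\bullet\notin W$ before the root, and put $p(o):=\bullet$. For $v\ne o$, let $p(v)$ be the last $u\prec v$ in $W$ with $\lambda(u)\le\lambda(v)$. So if $v$ is a child of $w$, then $p(v)=w_{\lambda(v)}$ when $\lambda(v)$ is finite, and $p(v)=w$ otherwise. The \emph{trail} of $w\in W$ is $\tr(w):=\{w,p(w),p(p(w)),\dots,o\}$, and $\tr(\bullet)$ is empty. Induction on $|w|$ shows that, for $u\in W$,
\[
u\in\tr(w)\iff u\preceq w\text{ and all labels in $(u,w]$ are at least }\lambda(u).
\]
In particular $w_\alpha\in\tr(w)$, and $w_\alpha\in\tr(v)$ whenever $wR_\alpha v$.

\begin{definition}\label{def:solovay}
We simultaneously define functions $h_n:\mathbb N\to W\cup\{\bullet\}$ with limits $\ell_n$, and theories
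\[
E(v,n):=T+\{\ell_j=v\mid j\ge n\}.
\]
Let $B_{v,n}(z)$ say that $\neg\Con_n(E(v,n))$ has a witness at most $z$: there are $\pi,y\le z$ such that $\pi$ is a true $\Pi_n$ sentence and $y$ is an $E(v,n)$-proof of $\neg\pi$. Put $h_0(0):=\bullet$ and $h_{n+1}(0):=\ell_n$. Let $h_n(z+1)$ be the first $v$, in a fixed enumeration of $W$, such that
\[
\lambda(v)=\hat n,\qquad p(v)=h_n(z),\qquad B_{v,n}(z).
\]
In that case we say that $h_n$ \emph{enters} $v$. If there is no such $v$, put $h_n(z+1):=h_n(z)$.
\end{definition}

The circularity is resolved by the diagonal lemma. From the code $e$ of a formula $\varepsilon(u,v,n)$ meant to axiomatize $E(v,n)$, we construct formulas for $B_{v,n}$, $h_n$ and $\ell_n=v$ by recursion on $n$. The code of $\ell_n=v$ is then a primitive recursive function $F(e,n,v)\ge n$. Choose $\varepsilon$ provably equivalent to
\[
\tau(u)\lor\exists j{\le}u\,\big(j\ge n\land u=F(\ulcorner\varepsilon\urcorner,j,v)\big).
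\]
Then $\varepsilon$ is $\Delta_1$ and $B_{v,n}$ is $\Delta_{n+1}$. The sentence $\ell_n=v$ says that $h_n$ takes the value $v$ and no value $u\succ v$. By induction on $n$, the function $h_n$ is provably total with a $\Sigma_{n+1}$ graph, and $\ell_n=v$ is a Boolean combination of $\Sigma_{n+1}$ sentences. No single formula defines $\ell_j$ as a function of $j$. Whenever we quantify over $j$ in $\PA$, the sentence $\ell_j=v$ occurs only through its code.

\begin{lemma}\label{lem:limits}
The following are uniformly provable.
\begin{enumerate}
\item Each $\ell_k$ exists and is unique, and $\ell_n\preceq\ell_k$ for $n\le k$.
\item If $\ell_k=w$, then each $u\in\tr(w)$ is entered by some $h_m$ with $m\le k$ and $\hat m=\lambda(u)$. For this $m$ we have $\neg\Con_m(E(u,m))$.
\item Let $\ell_k=w\in W$ and $n\le k$. If $n<N$, then $\ell_n=w_n$. If $n\ge N$, then $\ell_n=w$ or $\ell_nR_\omega w$.
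\end{enumerate}
\end{lemma}
\begin{proof}
Every move goes from some $p(v)$ to $v$, and hence away from the root of a fixed finite tree. Each function starts where the previous one stops. This gives (i), and shows that the nodes entered by $h_0,\dots,h_k$ are exactly those of $\tr(\ell_k)$, which gives (ii). For $n<N$ it follows that $\ell_n$ is the last node of $\tr(w)$ with label at most $n$, namely $w_n$. The functions with index at least $N$ only move from a node to a child labeled $\omega$, which gives the rest of (iii).
\end{proof}

\begin{lemma}\label{lem:solovay}
Let $w\in W$ and $k\ge N$. Let either $\alpha=n<N$, or $\alpha=\omega$ and $n=k$. It is uniformly provable that $\ell_k=w$ implies the following.
\begin{enumerate}
\item $\Con_n(E(v,n))$ for each child $v$ of $w$ with label $\alpha$.
\item $[n]_T\bigvee_{v\in R_\alpha(w)}\ell_j=v$ for some $j\ge N$.
\item If $V$ extends $T$ and $\neg\Con_n(V+E(v,j))$ for all $v\in R_\alpha(w)$ and $j\ge N$, then $\neg\Con_n(V)$.
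\end{enumerate}
\end{lemma}
\begin{proof}
Put $t:=w_n$ if $\alpha$ is finite, and $t:=w$ otherwise. Reason in $\PA$ from $\ell_k=w$, so that $\ell_n=t$.

For (i), we have $p(v)=t$. If $E(v,n)$ were $n$-inconsistent, then $B_{v,n}(z)$ would hold for all large $z$, and $h_n$ would leave its limit.

For (ii), some $h_m$ with $m\le n$ enters $t$, and $E(t,m)$ is $m$-inconsistent. So for some $j\ge\max(n,N)$ we have $[n]_T\neg\bigwedge_{m\le i\le j}\ell_i=t$. The statement that $h_m$ and $h_n$ take the value $t$ is true and $\Sigma_{n+1}$, so it also holds under $[n]_T$. Reasoning there, $t\preceq\ell_m\preceq\dots\preceq\ell_j$, and therefore $\ell_j\ne t$. Thus $\ell_j$ is reached from $t$ by one or more moves of $h_n,\dots,h_j$. For any such move from $p(v)$ to $v$, the labels in $(p(v),v]$ are at least $\lambda(v)\ge\alpha$. Hence $\ell_j\in R_\alpha(w)$.

For (iii), we prove $\forall j{\ge}N\,[n]_V\,\ell_j\ne v$ for each $v\in R_\alpha(w)$, by an external induction from the leaves towards the root. Given $j$, the hypothesis and Lemma~\ref{lem:limits}(i) provide $j'\ge j$ with $[n]_V(\ell_j=v\to\ell_{j'}\ne v)$. By Lemma~\ref{lem:limits}(iii),
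\[
[n]_V\Big(\ell_j=v\to\bigvee_{u\in R_\omega(v)}\ell_{j'}=u\Big).
\]
Each such $u$ is in $R_\alpha(w)$ and satisfies $v\prec u$, so the induction hypothesis excludes it. This completes the induction, and (ii) now gives $[n]_V\bot$.
\end{proof}

\begin{lemma}\label{lem:root}
If $T$ is sound, then $E(o,0)$ is consistent.
\end{lemma}
\begin{proof}
In the standard model the sequence $\ell_0,\ell_1,\dots$ is eventually constant, say with value $w$. If $w\ne\bullet$, then some $h_m$ enters $w$, and $E(w,m)$ is $m$-inconsistent. But $\ell_j=w$ for all $j\ge m$, so all the axioms of $E(w,m)$ are true, which is a contradiction. Hence $h_0$ never enters $o$, and $B_{o,0}(z)$ fails for every $z$.
\end{proof}

Next we let numbers represent individuals. The color of a number is its residue modulo $q$. Its rank measures how much of the trail has witnesses below it.

\begin{definition}
For $u$ with finite label, write $B_u$ for $B_{u,\lambda(u)}$. With $\max\emptyset:=0$, put
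\begin{align*}
\rk_w(z)&:=\max\big\{|u|+1\ \big|\ u\in\tr(w),\ \lambda(u)<\omega,\ B_{u'}(z)\text{ for all }u'\in\tr(u)\big\},\\
\tp_w(z)&:=(z\bmod q,\ \rk_w(z)).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:rank}
If $\lambda(t)\le\hat n$, then any condition on the value of $\rk_t(z)$ is $\Sigma_{n+1}$. Moreover, $\PA$ proves the following for all $v,w\in W$.
\begin{enumerate}
\item $\rk_w$ is non-decreasing and equals $\rk_{w_\omega}$. If $t\in\tr(w)$, then $\rk_t(z)=\min(\rk_w(z),|t|+1)$.
\item For all $k\ge N$ and all $z$, the theory $E(v,k)$ proves $\rk_v(z)=\rk_{p(v)}(z)$, and hence $\rk_v(z)\le|v|$.
\end{enumerate}
\end{lemma}
\begin{proof}
A condition on $\rk_t(z)$ is a Boolean combination of formulas $B_u(z)$ with $\lambda(u)\le n$, and these are $\Delta_{n+1}$. Item (i) holds because each $B_u$ is upward closed, $\tr(t)$ is an initial segment of $\tr(w)$, and $\tr(w_\omega)$ is the part of $\tr(w)$ with finite labels.

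Item (ii) is immediate if $\lambda(v)=\omega$, so let $n:=\lambda(v)<N$. We use the familiar fact that a theory proves reflection for its proofs below any given bound. Reason in $\PA$. Since $v_n=v$, Lemma~\ref{lem:limits} shows that $E(v,k)$ proves the axioms of $E(v,n)$. Consider any $\pi,y\le z$. If $y$ is not an $E(v,n)$-proof of $\neg\pi$ with $\pi\in\Pi_n$, then $T$ proves that it is not. If it is one, then $E(v,n)$ proves $\neg\pi$, and so proves that $\pi$ is not true. Combining these finitely many proofs, we see that $E(v,k)$ proves $\neg B_v(z)$. This suffices, as $\tr(v)=\tr(p(v))\cup\{v\}$.
\end{proof}

In (ii) it is essential that $z$ is quantified outside the theory. For $v$ with finite label, $E(v,k)$ also proves that all sufficiently large numbers have rank $|v|+1$. This difference between numerals and arbitrary numbers is what allows \eqref{eq:uni} to fail.

We define the realization $*$ by letting $S^*(\vec z,u)$ say that $u$ is one of the sentences
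\[
A^S_j(\vec z):=\bigvee_{w\in W}\big(\ell_j=w\land\tp_w(\vec z)\in S^w\big),\qquad j\ge N,
\]
with the numerals of $\vec z$ substituted. Here $\tp_w$ acts on each coordinate, and membership in the finite set $S^w$ is written as a disjunction. The formula $S^*$ is $\Sigma_1$.

Suppose that $g$ assigns the individuals $(d_1,s_1),\dots,(d_e,s_e)$ to the free variables and constants of a formula. We say that the corresponding parameters $\vec z$ \emph{fit} $g$ if $z_i\equiv d_i\pmod q$ for all $i$. This condition is $\Delta_1$, so it passes under provability predicates.

\begin{lemma}[Positive truth lemma]\label{lem:pos}
Let $\chi^g\in\Cl(w)$. Then $\PA$ proves that, for all $k\ge N$ and all $\vec z$ fitting $g$, the theory
\[
P:=E(w,k)+\textstyle\bigwedge_i\rk_w(z_i)\le s_i
\]
proves every axiom of $\chi^*(\vec z)$.
\end{lemma}
\begin{proof}
We use external induction on $\chi$. The cases of $\top$ and $\land$ are clear.

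Let $\chi$ be an atom with relation symbol $S$, and let $\vec z'$ list the parameters of its arguments. As $S^w$ is closed under lowering, $P$ proves $\tp_w(\vec z')\in S^w$. For each $j\ge N$, Lemma~\ref{lem:limits}(iii) shows that $P$ proves that $\ell_j$ is some $u$ with $u=w$ or $uR_\omega w$. For these $u$ we have $u_\omega=w_\omega$, so $\tp_u=\tp_w$, and also $S^w\subseteq S^u$. Thus $P$ proves $A^S_j(\vec z')$.

Let $\chi=\forall x\,\delta$. An axiom of $\chi^*(\vec z)$ is an axiom of $\delta^*(\vec z,z)$ for some $z$. By Lemma~\ref{lem:rank}(ii), $P$ proves $\rk_w(z)\le|w|$. Distinguish the $q$ possible residues $d$ of $z$, and apply the induction hypothesis to $\delta$ with $x$ sent to $(d,|w|)$.

Let $\chi=\dia\alpha\delta$. Let $v$ be the child of $w$ with label $\alpha$ and $\varphi_v=\delta^g$, and put $t:=p(v)\in\tr(w)$. Take $n:=\alpha$ if $\alpha$ is finite, and any $n\ge k$ otherwise. By monotonicity it suffices to prove $\Con_n(\delta^*(\vec z))$ in $P$, uniformly in these data.

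Reason in $P$. We have $\ell_{\max(k,n)}=w$, so $E(v,n)$ is $n$-consistent by Lemma~\ref{lem:solovay}(i). By Lemma~\ref{lem:rank}, the sentence $C:=\bigwedge_i\rk_t(z_i)\le s_i$ is true and $\Sigma_{n+1}$. So $E(v,n)+C$ is $n$-consistent. This theory contains $E(v,\max(n,N))$, and it proves $\bigwedge_i\rk_v(z_i)\le s_i$ by Lemma~\ref{lem:rank}(ii). The induction hypothesis for $\delta$ and $v$ is a theorem of $\PA$, and is therefore available in $P$. It shows that $E(v,n)+C$ proves the axioms of $\delta^*(\vec z)$. Hence $\Con_n(\delta^*(\vec z))$.
\end{proof}

\begin{lemma}[Negative truth lemma]\label{lem:neg}
Let $w,s\nVdash\chi^g$ in $\M$, where the finite modalities of $\chi$ are below $N$. Then $\PA$ proves that, for all $k\ge N$, all $b$ and all $\vec z$ fitting $g$, the theory
\[
E(w,k)+\rk_w(b)\ge s+\textstyle\bigwedge_i\rk_w(z_i)\ge s_i+\chi^*(\vec z)
\]
is inconsistent.
\end{lemma}
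\begin{proof}
We use external induction on $\chi$. The case of $\top$ does not arise, and for a conjunction we use a conjunct that fails.

Let $\chi$ be an atom, with $S$ and $\vec z'$ as above. From $\ell_k=w$ and $A^S_k(\vec z')$ the theory proves $\tp_w(\vec z')\in S^w$. It also proves that the tuple of names in $\chi^g$ is a lowering of $\tp_w(\vec z')$. But that tuple is not in $S^w$, and $S^w$ is closed under lowering.

Let $\chi=\forall x\,\delta$, and let $(d,s')\in M_s$ give an instance that fails. Take $z\ge b$ with residue $d$. The theory proves $\rk_w(z)\ge\rk_w(b)\ge s'$ and contains $\delta^*(\vec z,z)$. So the induction hypothesis applies.

Let $\chi=\dia\alpha\delta$. Put $t:=w_\alpha$ and $r:=|t|+1$. Take $n:=\alpha$ if $\alpha$ is finite, and $n:=k$ otherwise. Then $\Con_n(\delta^*(\vec z))$ is an axiom of $\chi^*(\vec z)$. We refute it, uniformly in $k$, by reasoning in $\PA$ from $\ell_k=w$ and the inequalities $\rk_w(z_i)\ge s_i$.

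All nodes of $\tr(t)$ have finite labels and lie in $\tr(w)$. By Lemma~\ref{lem:limits}(ii) there is $b'$ such that $B_u(b')$ for all $u\in\tr(t)$. Together with Lemma~\ref{lem:rank}(i), this gives
\[
\rk_t(b')\ge r\quad\text{and}\quad\rk_t(z_i)\ge\min(s_i,r)\text{ for all }i.
\]
These statements are $\Sigma_{n+1}$, so they hold under $[n]_T$. Let $v\in R_\alpha(w)$. Since $t\in\tr(v)$, it is provable that $\rk_v\ge\rk_t$. So the same inequalities for $\rk_v$ hold under $[n]_T$. We know that $v,r\nVdash\delta^{g\cut r}$, and $\vec z$ fits $g\cut r$. The induction hypothesis, applied with $b'$ for $b$, therefore gives $\neg\Con_n(\delta^*(\vec z)+E(v,j))$ for every $j\ge N$. By Lemma~\ref{lem:solovay}(iii) we conclude $\neg\Con_n(\delta^*(\vec z))$.
\end{proof}

\begin{theorem}[Arithmetical completeness for theories]\label{thm:main}
Let $T$ be sound. The following are equivalent:
\begin{enumerate}
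\item $\varphi\vdash\psi$ is derivable in $\Qw$;
\item $\varphi\vdash\psi$ is valid for theories over $T$;
\item for every realization $*$ and all natural numbers $\vec z$, every theorem of $\psi^*(\vec z)$ is a theorem of $\varphi^*(\vec z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:asound} leads from (i) to (ii), and the soundness of $T$ from (ii) to (iii). Suppose that (i) fails. Then $o,0\nVdash\psi^{g_0}$ in $\M$ by Theorem~\ref{thm:rel}. Take the realization $*$ defined above and numbers $\vec z$ fitting $g_0$. By Lemma~\ref{lem:rank}(ii), $E(o,N)$ proves $\rk_o(z_i)=0$ for all $i$. By Lemma~\ref{lem:pos} it proves all the axioms of $\varphi^*(\vec z)$. By Lemma~\ref{lem:neg}, whose rank conditions are now trivial, it is inconsistent with $\psi^*(\vec z)$. But $E(o,N)$ is consistent by Lemma~\ref{lem:root}. So (iii) fails.
\end{proof}

The same Solovay functions handle formula realizations, where ranks are not needed.

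\begin{theorem}[Arithmetical completeness for formulas]\label{thm:mainu}
Let $T$ be sound. A sequent without $\dia\omega$ is derivable in $\Qu$ if and only if it is valid for formulas over $T$.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:asound}. For the other, let $\varphi\vdash\psi$ be underivable, so that $o,0\nVdash\psi^{g_0}$ in $\M^\flat$. No node has label $\omega$, so $\ell_j=\ell_N$ is uniformly provable for $j\ge N$. Write $L_w$ for $\ell_N=w$. These sentences are provably pairwise incompatible. By Lemma~\ref{lem:solovay}(i) and (ii), $\PA$ proves
\begin{align}
L_w&\to\Con_n(T+L_v)&&\text{for each child $v$ of $w$ with label $n$,}\label{eq:up}\\
L_w&\to[n]_T\textstyle\bigvee_{v\in R_n(w)}L_v&&\text{for }n<N.\label{eq:down}
\end{align}
Let $S^\circ(\vec z)$ say that, for some $w\in W$, the sentence $L_w$ holds and the tuple of individuals $(z_i\bmod q,0)$ is in $S^w$. We claim that $\PA$ proves, for all $\vec z$ fitting $g$:
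\begin{enumerate}[label=(\alph*)]
\item $L_w\to\chi^\circ(\vec z)$, if $\chi^g\in\Cl(w)$;
\item $L_w\to\neg\chi^\circ(\vec z)$, if $g$ has values in $M_0$, the modalities of $\chi$ are below $N$, and $w,0\nVdash\chi^g$ in $\M^\flat$.
\end{enumerate}
Both are inductions on $\chi$. Atoms follow from the definition of $S^\circ$, and $\top$ and $\land$ are clear. For a quantifier, (a) uses that every number has a residue in $D$, and (b) that every member of $D$ is a residue. Now let $\chi=\dia n\delta$. In (a), the induction hypothesis for the corresponding child $v$ gives $\Box_T(L_v\to\delta^\circ(\vec z))$, and \eqref{eq:up} applies. In (b), it gives $\Box_T(L_v\to\neg\delta^\circ(\vec z))$ for all $v\in R_n(w)$, and \eqref{eq:down} applies.

For numbers $\vec z$ fitting $g_0$, the theory $T+L_o$ thus proves $\varphi^\circ(\vec z)\land\neg\psi^\circ(\vec z)$. It is consistent by Lemma~\ref{lem:root}, so $T$ does not prove $\forall\vec z\,(\varphi^\circ\to\psi^\circ)$.
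\end{proof}

By Corollaries~\ref{cor:sep} and~\ref{cor:np}, validity for theories and validity for formulas are therefore different notions, even for the modalities $\dia0$ and $\dia1$. Neither depends on the sound base theory $T$, and both are NP-complete.

\end{document}
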